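\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{IRP}{Inner Regularity Principle}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\IR}{\mathsf{IR}}
\newcommand{\BES}{\mathsf{BES}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\conv}{\rightsquigarrow}
\newcommand{\sfo}{\Vdash^{*}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\capa}{cap}

\title[Besicovitch's Theorem for Arbitrary Sets]{Besicovitch's Theorem for Arbitrary Sets and the Need for an Inaccessible Cardinal}
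\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that if $\ZF$ is consistent, then so is $\ZF+\DC$ together with the statement that the Hausdorff and packing dimensions of every set of reals are approximated by those of its compact subsets. Thus, unlike Lebesgue measurability, inner regularity of dimension needs no inaccessible cardinal. We also determine exactly where the inaccessible enters. For gauge functions $g$ and $h$, consider the statement that every subset of a compact metric space with positive $\Hm^g$-measure contains a compact set of positive $\Hm^h$-measure. It holds in our model whenever $g=o(h)$, and for every other pair it implies that $\omega_1$ is inaccessible in $L$.
\end{abstract}

\maketitle

\section{Introduction}

Besicovitch~\cite{Bes} proved that a closed subset of Euclidean space with infinite $s$-dimensional Hausdorff measure contains a compact set of positive finite measure. Davies~\cite{Dav} extended this to analytic sets, Howroyd~\cite{How} extended it to complete separable metric spaces, and Joyce and Preiss~\cite{JP} proved the analogue for packing measure. It follows that both dimensions are \emph{inner regular} on analytic sets: the dimension of such a set is the supremum of the dimensions of its compact subsets. This is how many theorems about dimension pass from compact sets to more general ones.

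The axioms needed to find the compact subset depend on the complexity of the given set. For closed subsets of Cantor space, Gruner and Reimann~\cite{GR} showed that $\mathsf{ACA}_0$ suffices, and that one Turing jump computes a witness. Kjos-Hanssen and Reimann~\cite{KR} showed that a $\Pi^0_2$ set need not have a hyperarithmetic witness. For co-analytic sets, $\ZFC$ itself is too weak: Slaman~\cite{Sla} proved that if $V=L$, then some co-analytic set of full dimension has only countable closed subsets.

In the other direction, Crone, Fishman and Jackson~\cite{CFJ} derived inner regularity of Hausdorff dimension for \emph{all} sets from the Axiom of Determinacy. Peng, Wu and Yu~\cite{PWY} derived it, together with the packing version, from strong Turing determinacy. Both hypotheses make every set Lebesgue measurable, and so have large cardinal strength. The best result we know of that starts from the consistency of $\ZFC$ alone covers the $\mathbf{\Sigma}^1_2$ sets (see~\cite{Blog}).

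This leaves the question of how strong the statement for all sets really is. Solovay~\cite{Sol} used an inaccessible cardinal to give all sets of reals the classical regularity properties. Shelah~\cite{She} showed that the inaccessible can be removed for the Baire property, but not for Lebesgue measurability. Although dimension is defined through measures, we show that it falls on the side of the Baire property.

\begin{theorem*}
If $\ZF$ is consistent, then so is $\ZF+\DC$ together with the following statements about all subsets $A$ of Euclidean spaces and of compact metric spaces.
\begin{enumerate}[(i)]
\item The Hausdorff dimension of $A$ is the supremum of the Hausdorff dimensions of its compact subsets, and likewise for packing dimension.
\item If $0<s<\dim_H A$ and $c>0$, then $A$ has a compact subset $K$ with $\Hm^s(K)=c$.
\end{enumerate}
\end{theorem*}

In fact, every model of $\ZFC$ has an $\omega_1$-preserving forcing extension in which these statements hold for all sets in $L(\R)$, and in particular for all projective sets. Starting from $L$, we see that they imply neither Lebesgue measurability nor the perfect set property.

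\medskip
The hypothesis in (ii) cannot be weakened to $\Hm^s(A)=\infty$ without bringing back the inaccessible. To locate the boundary, let $g$ and $h$ be gauge functions, write $g\prec h$ if $g(r)/h(r)\to0$ as $r\to0$, and consider the following principle.

\begin{itemize}[leftmargin=7em]
\item[$\BES(g,h)$:] \emph{Every subset $A$ of a compact metric space with $\Hm^g(A)>0$ has a compact subset $K$ with $\Hm^h(K)>0$.}
\end{itemize}

\begin{theorem*}
In the model above, $\BES(g,h)$ holds for all gauges with $g\prec h$. If $g\not\prec h$, then $\ZF+\DC+\BES(g,h)$ implies that $\omega_1$ is inaccessible in $L$.
\end{theorem*}

No doubling condition is imposed on the gauges or on the spaces.

\medskip
We outline the proof. Suppose that a forcing adds a point $x$ of $A$ which avoids all small covers from the ground model. We force a compact set $K$, every point of which is a generic copy of $x$. As in the Baire category argument of~\cite{GR}, the set is chosen generically among approximations whose size stays above a fixed bound. We must then show that this forcing preserves $\omega_1$, and that all the copies of $x$ belong to $A$.

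For the first task, we equip each forcing with a name for a filter on $\omega$, along which convergent sequences of conditions enter the generic set. The gap between $g$ and $h$ makes the relevant capacity lower semicontinuous along this filter (Lemma~\ref{lem:cap}), and this is the only place where the gap is needed. For the second task, we do not use amalgamation, as Shelah did. We choose the iteration itself generically, so that a statement, once decided, is preserved by every homomorphism that respects the filters (Lemma~\ref{lem:inv}).

Several ingredients have earlier sources. Ultrafilter limits of conditions were used by Goldstern, Mej\'ia and Shelah~\cite{GMS}. Topologies on ccc forcings appear in Shelah's sweetness~\cite{She} and in the work of Stern~\cite{Ste}. Iterations chosen by a $\sigma$-closed preparatory forcing appear in~\cite{GKSW}, and our invariance lemma is modelled on Robinson's infinite forcing~\cite{Rob}. The two posets in Section~\ref{ssec:ext} are variants of amoeba forcing~\cite{MS}. Passing to a limit of covers is familiar from the increasing sets lemma (see~\cite{Rog}).

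\subsection*{Metatheory and conventions}
The forcing arguments take place over a model $V$ of $\ZFC$, and results marked $\ZF+\DC$ are proved in that theory. Open sets, compact sets and sequences of real numbers are identified with reals coding them, and are reinterpreted in larger models.

\section{Background and Preliminaries}

\subsection{Forcing}
We assume familiarity with Boolean-valued forcing, as in~\cite{Jech}. Boolean algebras are nontrivial, $B^+=B\setminus\{0\}$, and $B\uh b=\{a\in B:a\le b\}$. Names that are forced to be equal are identified. We use the following standard facts.
\begin{enumerate}[(F1)]
\item If $B$ is a complete subalgebra of a complete ccc algebra $C$, and $G$ is $B$-generic, then $C/G$ is complete and ccc in $V[G]$. Forcing with $C$ is equivalent to forcing with $B$ and then with $C/G$.
\item A $\sigma$-closed forcing adds no countable sequences of ground model sets, and ground model ccc posets remain ccc after it.
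\item (Solovay and Tennenbaum~\cite{ST}) Let $(B_\xi)_{\xi<\omega_1}$ be complete ccc algebras, each a complete subalgebra of the later ones, with $\bigcup_{\xi<\lambda}B_\xi$ dense in $B_\lambda$ for all limits $\lambda$. Then $\bigcup_{\xi<\omega_1}B_\xi$ is ccc.
\item In any model of $\ZFC$, the inner model $L(\R)$ satisfies $\ZF+\DC$, and each of its sets of reals is definable in it from a real and ordinals.
\end{enumerate}

A filter $F$ on $\omega$ is \emph{free} if it is proper and contains the cofinite sets. A property holds for \emph{$F$-most} $n$ if the set of $n$ satisfying it belongs to $F$. We write $\lim_F$ for limits along $F$.

\subsection{Measures and Dimensions}
A \emph{gauge} is a continuous nondecreasing function $g\colon[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. For an arbitrary subset $A$ of a metric space, let
\[
\Hm^g(A)=\lim_{\delta\to0}\ \inf\Big\{\sum_k g(\diam S_k): A\subseteq\bigcup_kS_k,\ \diam S_k\le\delta\Big\}.
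\]
For $g(r)=r^s$ we write $\Hm^s$, and $\dim_HA=\inf\{s>0:\Hm^s(A)=0\}$. The packing dimension $\dim_PA$ is the infimum of those $s$ for which $A$ is a countable union of sets of upper box dimension at most $s$.

\subsection{Cover Systems}
All our positive results follow from one principle about weighted covers.

\begin{definition}
A \emph{cover system} on a compact metric space $X$ is a sequence $(U_i,u_i,v_i)_{i\in\omega}$, where the $U_i\subseteq X$ are open and the $u_i,v_i$ are positive reals with $u_i/v_i\to0$. For $Z\subseteq\omega$ and $A\subseteq X$, let
\[
U(Z)=\bigcup_{i\in Z}U_i,\qquad u(Z)=\sum_{i\in Z}u_i,\qquad \varphi_u(A)=\inf\{u(Z):A\subseteq U(Z)\},
\]
with $\inf\emptyset=\infty$. Define $v(Z)$ and $\varphi_v(A)$ in the same way.
\end{definition}

\begin{IRP}[$\IR$]
For every cover system on a compact metric space $X$ and every $A\subseteq X$ with $\varphi_u(A)>0$, there is a compact $K\subseteq A$ with $\varphi_v(K)>0$.
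\end{IRP}

\begin{lemma}[$\ZF+\DC$]\label{lem:cantor}
If $\IR$ holds for $X=2^\omega$, then it holds in general.
\end{lemma}

\begin{proof}
Take a continuous surjection $\pi\colon2^\omega\to X$, and give $\pi^{-1}(U_i)$ the weights $u_i,v_i$. Then $\varphi_u(\pi^{-1}(A))=\varphi_u(A)$. If $K\subseteq\pi^{-1}(A)$ is compact, then $\pi(K)\subseteq A$ is compact and $\varphi_v(\pi(K))=\varphi_v(K)$.
\end{proof}

\section{Filtered Algebras}

In this section we introduce the class of forcings to be iterated, prove its closure properties, and construct the iteration.

\subsection{Separability}

\begin{definition}
A \emph{filtered algebra} is a pair $\bB=(B,\dot F_B)$, where $B$ is a complete Boolean algebra and $\dot F_B$ is a $B$-name for a free filter on $\omega$. For $b$ and $b_0,b_1,\dots$ in $B$, we write
\[
b_n\conv b\quad\text{if}\quad b\Vdash\{n:b_n\in\dot G\}\in\dot F_B,
\]
where $\dot G$ names the generic filter. We call $\bB$ \emph{separable} if there are a dense set $D\subseteq B^+$ and a map $\rho$ from $D$ into a separable metric space such that
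\[
\rho(d_n)\to\rho(d)\quad\Longrightarrow\quad d_n\conv d.
\]
\end{definition}

The map $\rho$ and the sequences $(d_n)$ here belong to $V$. To verify separability, it is enough to define $\rho$ on a poset that maps densely into $B^+$, since we can then choose representatives.

\begin{definition}
A \emph{morphism} $e\colon\bB\to\bC$ is a complete Boolean homomorphism $e\colon B\to C$ such that, for every $C$-generic $G$, the value of $\dot F_B$ under $e^{-1}(G)$ is a subset of the value of $\dot F_C$ under $G$. An \emph{embedding} is an injective morphism.
\end{definition}

A morphism carries $B$-names to $C$-names, and we often suppress it from the notation. Restrictions $\bB\uh b$ and products $\bB\times\bC$ are filtered algebras in the natural way. (The product algebra $B\times C$ forces with one of its two factors.) Every morphism $e$ is the restriction map $\bB\to\bB\uh d$ followed by an embedding, where $d$ is the least element with $e(d)=1$.

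\begin{lemma}\label{lem:sep}
Let $\bB$ be separable.
\begin{enumerate}[(i)]
\item $B$ is ccc and $|B|\le\mathfrak c$.
\item There is a map $\rho^*$ from the $B$-names for elements of $\omega^\omega$ into a separable metric space such that, if $\rho^*(\dot y_n)\to\rho^*(\dot y)$, then $B$ forces that for each $k$ we have $y_n(k)=y(k)$ for $F_B$-most $n$.
\item The map $\rho$ may be taken to be defined on all of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Using constant sequences, we see that $\rho(d)=\rho(d')$ implies $d=d'$. So $|D|\le\mathfrak c$, and any uncountable subset of $D$ contains an element $d$ and elements $d_n\ne d$ with $\rho(d_n)\to\rho(d)$. Then $d$ is compatible with some $d_n$. Hence $B$ is ccc, and $|B|\le|D|^{\aleph_0}\le\mathfrak c$.

(ii) Given $\dot y$ and $k$, choose a maximal antichain in $D$ whose members decide $\dot y(k)$. List it as $(d_{k,j})_{j\in\omega}$, allowing repetitions, and let $m_{k,j}$ be the value decided by $d_{k,j}$. Let $\rho^*(\dot y)=(\rho(d_{k,j}),m_{k,j})_{k,j}$, a point of a countable product of separable metric spaces.

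Suppose $\rho^*(\dot y_n)\to\rho^*(\dot y)$, and write $d^n_{k,j},m^n_{k,j}$ for the data of $\dot y_n$. Given a generic $G$ and $k$, pick $j$ with $d_{k,j}\in G$. Then $d^n_{k,j}\in G$ for $F_B$-most $n$, and $m^n_{k,j}=m_{k,j}$ for all large $n$.

(iii) Apply (ii) to the names $\dot y_b$, where $y_b$ is constantly $1$ if $b\in G$ and constantly $0$ otherwise.
\end{proof}

\begin{lemma}\label{lem:closure}
Separability is preserved by restrictions, by products, and by enlarging the filter. If $\bB_0\to\bB_1\to\cdots$ are embeddings of separable filtered algebras, then the completion of the direct limit, with the filter generated by $\bigcup_kF_{B_k}$, is separable.
\end{lemma}

\begin{proof}
The first sentence is immediate. For the second, regard the $B_k$ as an increasing sequence of complete subalgebras. The filters increase, so they generate a free filter. Let $\rho_k$ be defined on all of $B_k$. On the dense set $\bigcup_kB_k^+$, put $\rho(b)=(k,\rho_k(b))$, where $k$ is least with $b\in B_k$. This takes values in the disjoint sum of the target spaces. A convergent sequence eventually stays in one summand, and finitely many terms do not affect $\conv$.
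\end{proof}

\subsection{Adding Covers and Compact Sets}\label{ssec:ext}
Our first extension adds one small cover which absorbs every vanishing sequence of covers from the previous model.

\begin{lemma}\label{lem:cover}
Let $\bB$ be separable, let $\dot u$ name a sequence of positive reals, and let $\eta>0$ be rational. There are an embedding of $\bB$ into a separable $\bC$ and a $C$-name $\dot Z^*$ such that $C$ forces:
\begin{enumerate}[(i)]
\item $u(Z^*)\le\eta$;
\item if $(Z_n)\in V[G_B]$ and $\lim_{F_B}u(Z_n)=0$, then $Z_n\subseteq Z^*$ for $F_C$-most $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In $V[G_B]$, let $P=\{Z\subseteq\omega:u(Z)<\eta\}$, where larger sets are stronger conditions. Let $C$ be the completion of $B*\dot P$, let $\Gamma$ be the $P$-generic filter, and put $Z^*=\bigcup\Gamma$. The filter $\Gamma$ is closed under subsets and finite unions, so (i) holds.

Let $F_C$ be generated by the sets
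\[
S\cap\{n:Z_n\in\Gamma\},
\]
where $S\in F_B$, $(Z_n)\in V[G_B]$, and $\lim_{F_B}u(Z_n\setminus Z)=0$ for some $Z\in\Gamma$. Taking termwise unions of sequences shows that these sets are closed under finite intersections. They are nonempty by density. Indeed, if $Y\supseteq Z$ is a condition, then $u(Y\cup Z_n)\le u(Y)+u(Z_n\setminus Z)<\eta$ for $F_B$-most $n$, so $Y\cup Z_n$ is a condition for some $n\in S$. Thus $F_C$ is a free filter extending $F_B$. Taking $Z=\emptyset$ gives (ii).

It remains to check separability. For $Z\in P$, let $y_Z(k)$ code the finite set $Z\cap[0,N)$, where $N$ is least with $u(Z\setminus[0,N))\le2^{-k}$. If $y_{Z'}(k)=y_Z(k)$, then $u(Z'\setminus Z)\le2^{-k}$. Assign to a condition $(b,\dot Z)$ the point $(\rho(b),\rho^*(\dot y_Z))$. Suppose the points assigned to $(b_n,\dot Z_n)$ converge to the point assigned to $(b,\dot Z)$, and that $(b,\dot Z)$ is in the generic filter. Then $b_n\in G_B$ for $F_B$-most $n$, and $\lim_{F_B}u(Z_n\setminus Z)=0$ by Lemma~\ref{lem:sep}(ii). So $(b_n,\dot Z_n)$ is in the generic filter for $F_C$-most $n$.
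\end{proof}

For the rest of this subsection, fix the following data:
\begin{itemize}
\item an embedding $\bB_0\to\bB_1$ of separable filtered algebras, with filters $F_0$ and $F_1$, where $F_0$ is forced to be an ultrafilter in $V[G_0]$;
\item a $B_0$-name for a cover system $(U_i,u_i,v_i)_{i\in\omega}$ on $2^\omega$;
\item a $B_1$-name $\dot x$ for an element of $2^\omega$.
\end{itemize}
Here $G_i$ denotes the generic filter on $B_i$. We assume that $\dot x$ is \emph{large over $\bB_0$}, meaning that $B_1$ forces:
\begin{equation}\label{eq:large}
\text{if }(Z_n)\in V[G_0]\text{ and }\lim\nolimits_{F_0}u(Z_n)=0,\text{ then }x\notin U(Z_n)\text{ for $F_1$-most }n.
\end{equation}

Work in $M=V[G_0]$, and let $Q=B_1/G_0$. We regard $\dot x$ and $\dot F_1$ as $Q$-names, so that the relation $\conv$ is defined for all sequences in $Q$ that belong to $M$. Define the \emph{capacity} of $q\in Q$ by
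\[
\capa(q)=\inf\{v(Z):Z\in M,\ q\Vdash\dot x\in U(Z)\}.
\]
This is monotone in $q$, and $\capa(0)=0$.

\begin{lemma}\label{lem:cap}
We have $\capa(1)>0$. If $q_n\conv q$, then $\capa(q)\le\lim_{F_0}\capa(q_n)$.
\end{lemma}

\begin{proof}
If $\capa(1)=0$, choose $Z_n$ with $v(Z_n)<2^{-n}$ and $\Vdash\dot x\in U(Z_n)$. The ratios $u_i/v_i$ are bounded, so $u(Z_n)\to0$. This contradicts~\eqref{eq:large}.

Now suppose $q_n\conv q$ and $\lim_{F_0}\capa(q_n)<t<\infty$. The set $S=\{n:\capa(q_n)<t\}$ belongs to $F_0$. For $n\in S$, choose $Z_n$ with $v(Z_n)<t$ and $q_n\Vdash\dot x\in U(Z_n)$. For other $n$, let $Z_n=\emptyset$. Put
\[
Z=\{i:i\in Z_n\text{ for $F_0$-most }n\}.
\]
Each finite subset of $Z$ lies in some $Z_n$, so $v(Z)\le t$.

Given $\epsilon>0$, choose $m$ with $u_i\le\epsilon v_i$ for all $i\ge m$. As $F_0$ is an ultrafilter, $Z_n$ agrees with $Z$ below $m$ for $F_0$-most $n$, and for these $n$ we have $u(Z_n\setminus Z)\le\epsilon t$. Hence $\lim_{F_0}u(Z_n\setminus Z)=0$.

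Let $H$ be $Q$-generic over $M$ with $q\in H$. Each of the sets
\[
S,\qquad\{n:q_n\in H\},\qquad\{n:x\notin U(Z_n\setminus Z)\}
\]
belongs to $F_1$, the last one by~\eqref{eq:large}. For $n$ in their intersection, $x$ lies in $U(Z_n)$ but not in $U(Z_n\setminus Z)$, so $x\in U(Z)$. Thus $q\Vdash\dot x\in U(Z)$, and $\capa(q)\le t$.
\end{proof}

Our second extension adds a large compact set in which every point, including those added later, can play the role of $x$.

\begin{lemma}\label{lem:amoeba}
There are an embedding of $\bB_0$ into a separable $\bB_2$ and a $B_2$-name $\dot K$ for a compact subset of $2^\omega$ with the following properties.
\begin{enumerate}[(i)]
\item $\varphi_v(K)>0$ in $V[G_2]$ and in all its forcing extensions.
\item Let $\bB_2\to\bB_3$ be a morphism, and let $\dot y$ be a $B_3$-name for an element of $K$. Then there is a morphism $e\colon\bB_1\to\bB_3$ with $e(\dot x)=\dot y$ which agrees on $B_0$ with the composition $B_0\to B_2\to B_3$.
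\end{enumerate}
\end{lemma}

\begin{proof}
In $M$, let $\delta=\frac12\min\{1,\capa(1)\}$, and let
\[
R=\{q\in Q:\capa(q)>\delta\}
\]
with the order inherited from $Q$. Let $B_2$ be the completion of $B_0*\dot R$, and let $\Gamma$ be the $R$-generic filter. Since $R$ is upward closed in $Q$ and omits $0$, the set $\Gamma$ is a proper filter on the Boolean algebra $Q$. We divide the proof into four steps.

\medskip
\textit{Step 1:} Define the filter $F_2$.

\smallskip
Let $F_2$ be generated by the sets $\{n:q_n\in\Gamma\}$, where $(q_n)\in M$ and $q_n\conv q$ for some $q\in\Gamma$. These sets are closed under finite intersections, because $q_n\conv q$ and $q_n'\conv q'$ imply $q_n\wedge q_n'\conv q\wedge q'$.

They are also nonempty. Suppose $q_n\conv q$, and let $r\le q$ be in $R$. Then $r\wedge q_n\conv r$, so Lemma~\ref{lem:cap} gives
\[
\lim\nolimits_{F_0}\capa(r\wedge q_n)\ge\capa(r)>\delta .
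\]
Thus $r\wedge q_n\in R$ for some $n$. By genericity, if $q\in\Gamma$, then some $q_n$ is in $\Gamma$.

Given $S\in F_0$, let $q_n=1$ for $n\in S$ and $q_n=0$ otherwise. Then $q_n\conv1$, so $S\in F_2$. Hence $F_2$ is a free filter extending $F_0$, and $\bB_0$ embeds into $\bB_2=(B_2,\dot F_2)$.

\medskip
\textit{Step 2:} Show that $\bB_2$ is separable.

\smallskip
Let $\rho_0$ and $\rho_1$ witness separability on all of $B_0$ and $B_1$. The pairs $(b,q)\in B_0^+\times B_1$ with $b\Vdash q/\dot G_0\in\dot R$ give a dense subset of $B_0*\dot R$. Assign to $(b,q)$ the point $(\rho_0(b),\rho_1(q))$.

Suppose the points assigned to $(b_n,q_n)$ converge to the point assigned to $(b,q)$, and that $(b,q)\in G_0*\Gamma$. Then $b_n\in G_0$ for $F_0$-most $n$. Also $q_n\conv q$ in $\bB_1$, and therefore $q_n/G_0\conv q/G_0$ in $Q$. By the definition of $F_2$, we have $q_n/G_0\in\Gamma$ for $F_2$-most $n$. So $(b_n,q_n)\in G_0*\Gamma$ for $F_2$-most $n$.

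\medskip
\textit{Step 3:} Define $K$ and prove (i).

\smallskip
Let $K$ be the set of paths through the tree
\[
T=\{\sigma\in2^{<\omega}:\bv{\sigma\not\subseteq\dot x}\notin\Gamma\},
\]
where the Boolean values are taken in $Q$. Suppose that $K\subseteq U(Z)$ in some extension. By compactness, there are a finite $Z_0\subseteq Z$ and an $n$ such that the cylinder of every $\sigma\in T\cap2^n$ is contained in $U(Z_0)$. The element
\[
q=\bigwedge_{\sigma\in2^n\setminus T}\bv{\sigma\not\subseteq\dot x}
\]
belongs to $\Gamma$ and forces $\dot x\in U(Z_0)$. Since $Z_0\in M$, we get $v(Z)\ge v(Z_0)\ge\capa(q)>\delta$. Thus $\varphi_v(K)\ge\delta$.

\medskip
\textit{Step 4:} Prove (ii).

\smallskip
Work in $V[G_3]$, which contains $M$, $\Gamma$ and the point $y\in K$. Since $y\uh n\in T$, the element $\bv{y\uh n\subseteq\dot x}$ is compatible with every member of $\Gamma$. These elements decrease with $n$, so there is an ultrafilter $H$ on $Q$ that contains all of them and extends $\Gamma$.

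We claim that $H$ is generic over $M$. A maximal antichain of $Q$ in $M$ is countable by (F1), so we may list it as $(a_j)$, with repetitions if needed. As $F_1$ is free, $a_0\vee\dots\vee a_n\conv1$. By Step 1, one of these finite joins is in $\Gamma$. So $H$ contains some $a_j$, proving the claim. Clearly the value of $\dot x$ under $H$ is $y$.

Next, let $S$ belong to the value of $\dot F_1$ under $H$. Choose a $Q$-name $\dot S\in M$ for $S$ and $q\in H$ with $q\Vdash\dot S\in\dot F_1$. Put
\[
q_n=\neg q\vee\bv{n\in\dot S}.
\]
Then $q_n\conv1$, so $\{n:q_n\in\Gamma\}\in F_2$. For $n$ in this set, both $q_n$ and $q$ are in $H$, which gives $n\in S$. Hence $S\in F_2\subseteq F_3$.

We have shown that $V[G_3]$ contains a $V$-generic filter $G_0*H$ on $B_1$ which extends $G_0$, evaluates $\dot x$ as $y$, and evaluates $\dot F_1$ as a subset of $F_3$. Let $\dot G_1$ be a $B_3$-name for such a filter. Then $e(b)=\bv{b\in\dot G_1}$ defines the required morphism.
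\end{proof}

\subsection{Generic Chains}
From now on, all filtered algebras are separable. By Lemma~\ref{lem:sep}(i), we may take their underlying sets in $H(\mathfrak c^+)$, so that they form a set.

\begin{definition}
A \emph{chain from $\bB$} is a sequence $(\bB_\xi)_{\xi\le\gamma}$ with $\gamma<\omega_1$ and $\bB_0=\bB$, together with commuting embeddings $\bB_\xi\to\bB_\zeta$ for $\xi<\zeta\le\gamma$. For each limit $\lambda\le\gamma$, we require the images of the earlier algebras to have dense union in $B_\lambda$.

The poset $\bS(\bB)$ consists of the pairs $(p,b)$, where $p$ is a chain from $\bB$ and $b$ is a nonzero element of its last algebra. We let $(p',b')\le(p,b)$ if $p'$ end-extends $p$ and $b'$ is below the image of $b$.
\end{definition}

\begin{lemma}\label{lem:reals}
The poset $\bS(\bB)$ preserves $\omega_1$. It adds a chain $(\bB_\xi)_{\xi<\omega_1}$ and coherent $V$-generic filters $G_\xi\subseteq B_\xi$, and every real in the extension belongs to some $V[G_\xi]$.
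\end{lemma}

\begin{proof}
The poset is dense in a two-step iteration. We first force with the chains from $\bB$ under end-extension, and then with the direct limit $B_\infty$ of the generic chain. The first step is $\sigma$-closed by Lemma~\ref{lem:closure}. The generic chain has length $\omega_1$, since any chain can be prolonged by repeating its last term.

By (F2), after the first step the algebras $B_\xi$ are still ccc and have no new countable subsets. So they, and the embeddings between them, remain complete. By (F3), $B_\infty$ is ccc. Hence $\omega_1$ is preserved, and a $B_\infty$-name for a real is determined by countably many elements of $B_\infty$. These come from a single $B_\xi$, and the resulting $B_\xi$-name is in $V$.
\end{proof}

Let $\psi$ be a formula with ordinal parameters, and let $\dot x$ be a tuple of $B$-names for reals. We write
\[
\bB\sfo\psi(\dot x)\quad\text{if}\quad\bS(\bB)\text{ forces }L(\R)\models\psi(\dot x).
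\]
This relation is invariant under isomorphisms. For Borel statements, it agrees with ordinary forcing by $B$.

\begin{lemma}\label{lem:inv}
\leavevmode
\begin{enumerate}[(i)]
\item Let $(p,b)\in\bS(\bB)$, let $\bC$ be the last term of $p$, and let $\dot x$ be a tuple of $C$-names for reals. Then $(p,b)$ forces $L(\R)\models\psi(\dot x)$ if and only if $\bC\uh b\sfo\psi(\dot x)$.
\item If $e\colon\bB\to\bC$ is a morphism and $\bB\sfo\psi(\dot x)$, then $\bC\sfo\psi(e(\dot x))$.
\item If $\bB\sfo\exists y\in2^\omega\,\psi(\dot x,y)$, then there are a morphism $e\colon\bB\to\bC$ and a $C$-name $\dot y$ with $\bC\sfo\psi(e(\dot x),\dot y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Given $(p',b')\le(p,b)$, delete the terms of $p'$ that precede the last term of $p$, and restrict each remaining term to the image of $b$. Together with $b'$, this gives a condition $\pi(p',b')\in\bS(\bC\uh b)$. The map $\pi$ preserves order and sends $(p,b)$ to the weakest condition.

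We claim that every $(r,d)\le\pi(p',b')$ is the image of an extension of $(p',b')$. The last term $\bC'$ of $p'$ is isomorphic to $(\bC'\uh b)\times(\bC'\uh\neg b)$. For each new term $\mathbf D$ of $r$, append $\mathbf D\times(\bC'\uh\neg b)$ to $p'$, omitting the second factor if $b=1$. Use the embeddings of $r$ on the first factor and the identity on the second, and label the elements so that the restriction to the first factor is $\mathbf D$ itself. By Lemma~\ref{lem:closure} this is a chain $p''$, and $\pi(p'',d)=(r,d)$.

Thus $\pi$ is a projection. A generic filter containing $(p,b)$ therefore induces a generic filter on $\bS(\bC\uh b)$. When $b$ is in the generic filter, $B_\xi$ and $B_\xi\uh b$ give the same extension of $V$. So, by Lemma~\ref{lem:reals}, the two generic extensions have the same reals, and hence the same $L(\R)$. They also evaluate $\dot x$ in the same way. It follows that if $\bC\uh b\sfo\psi(\dot x)$, then $(p,b)$ forces $L(\R)\models\psi(\dot x)$. Otherwise, some $(r,d)$ forces $L(\R)\models\neg\psi(\dot x)$, and so does any preimage of $(r,d)$ below $(p,b)$.

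(ii) Factor $e$ as $\bB\to\bB\uh d\to\bC$, where the second map is an embedding. Applying (i) to the one-term chain $\langle\bB\rangle$ and $d$ gives $\bB\uh d\sfo\psi(\dot x)$. Applying it to the chain $\langle\bB\uh d,\bC\rangle$ and $1$ then gives $\bC\sfo\psi(e(\dot x))$.

(iii) By Lemma~\ref{lem:reals}, some condition $(p,b)$ forces $L(\R)\models\psi(\dot x,\dot y)$, where $\dot y$ is a name over the last term of $p$. Let $\bC$ be the restriction of that term to $b$, and apply (i).
\end{proof}

\section{Measure Regularity Results}

\subsection{Regularity for Cover Systems}
Let $\bS$ be the poset of the previous subsection, started from the two-element algebra with the cofinite filter.

\begin{theorem}\label{thm:IR}
The poset $\bS$ preserves $\omega_1$ and forces that $L(\R)\models\ZF+\DC+\IR$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reals}, (F4) and Lemma~\ref{lem:cantor}, it suffices to prove $\IR$ for $2^\omega$. Suppose it fails in $L(\R)$ of some generic extension. Then there are a formula $\psi$ with ordinal parameters, a rational $\eta>0$, and a real $a$ such that $L(\R)$ satisfies the following statement $\theta(a)$:
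\begin{quote}
The real $a$ codes, along with other information, a cover system on $2^\omega$. The set $A=\{x:\psi(x,a)\}$ satisfies $\varphi_u(A)>\eta$, and $\varphi_v(K)=0$ for every compact $K\subseteq A$.
\end{quote}
By Lemmas~\ref{lem:reals} and~\ref{lem:inv}(i), there are $\bB_0$ and a $B_0$-name $\dot a$ with $\bB_0\sfo\theta(\dot a)$. By Lemma~\ref{lem:inv}(ii), this persists under all morphisms out of $\bB_0$. In particular, we may enlarge $F_0$ and assume that it is forced to be an ultrafilter.

\medskip
\textit{Step 1:} Find a point of $A$ that is large over $\bB_0$.

\smallskip
Apply Lemma~\ref{lem:cover} to $\bB_0$, obtaining $\bC$ and $\dot Z^*$. Since $u(Z^*)\le\eta$ and $\bC\sfo\theta(\dot a)$, we have
\[
\bC\sfo\exists x\in2^\omega\,\big(\psi(x,\dot a)\wedge x\notin U(\dot Z^*)\big).
\]
Lemma~\ref{lem:inv}(iii) gives a morphism $\bC\to\bB_1$ and a $B_1$-name $\dot x$ such that
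\begin{equation}\label{eq:in}
\bB_1\sfo\psi(\dot x,\dot a)
\end{equation}
and $B_1$ forces $\dot x\notin U(\dot Z^*)$. After replacing $\bB_0$ by a restriction, we may assume that the composition $\bB_0\to\bB_1$ is an embedding.

If $(Z_n)\in V[G_0]$ and $\lim_{F_0}u(Z_n)=0$, then $Z_n\subseteq Z^*$ for $F_C$-most $n$, and hence for $F_1$-most $n$. For these $n$ we have $x\notin U(Z_n)$. So $\dot x$ is large over $\bB_0$.

\medskip
\textit{Step 2:} Add a compact set, and derive a contradiction.

\smallskip
Take $\bB_2$ and $\dot K$ from Lemma~\ref{lem:amoeba}. Then $\bB_2\sfo\theta(\dot a)$ and $\bB_2\sfo\varphi_v(\dot K)>0$. Consequently,
\[
\bB_2\sfo\exists y\in\dot K\ \neg\psi(y,\dot a).
\]
By Lemma~\ref{lem:inv}(iii), there are a morphism $\bB_2\to\bB_3$ and a $B_3$-name $\dot y$ for an element of $K$ with $\bB_3\sfo\neg\psi(\dot y,\dot a)$.

On the other hand, Lemma~\ref{lem:amoeba}(ii) provides a morphism $\bB_1\to\bB_3$ that sends $\dot x$ to $\dot y$ and $\dot a$ to $\dot a$. By~\eqref{eq:in} and Lemma~\ref{lem:inv}(ii), we get $\bB_3\sfo\psi(\dot y,\dot a)$. This is a contradiction.
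\end{proof}

\subsection{Hausdorff Measure and Packing Dimension}
We now apply $\IR$ to two cover systems.

\begin{proposition}[$\ZF+\DC$]\label{prop:haus}
Assume $\IR$, and let $g\prec h$ be gauges. Every subset $A$ of a compact metric space $X$ with $\Hm^g(A)>0$ has a compact subset $K$ with $\Hm^h(K)=\infty$.
\end{proposition}

\begin{proof}
It suffices to obtain $\Hm^h(K)>0$ for every pair $g\prec h$. Indeed, $h'=\sqrt{gh}$ is a gauge with $g\prec h'\prec h$, and $\Hm^{h'}(K)>0$ implies $\Hm^h(K)=\infty$.

Choose $r_0>r_1>\cdots$ with $h(r_j)=2^{-j}h(r_0)$, so that $r_j\to0$. For $j\ge1$, fix a finite cover of $X$ by open sets of diameter less than $(r_{j-1}-r_j)/2$. Let $\mathcal U_j$ consist of the unions of members of this cover that have diameter at most $r_{j-1}$. Then $\mathcal U_j$ is finite, and every set of diameter at most $r_j$ is contained in a member of $\mathcal U_j$. List all pairs $(U,j)$ with $U\in\mathcal U_j$, and give them the weights
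\[
u=g(r_{j-1}),\qquad v=h(r_{j-1}).
\]
Since $g\prec h$ and each $\mathcal U_j$ is finite, this is a cover system.

A cover of small $u$-weight consists of sets $U$ of small diameter, and $\sum g(\diam U)$ is at most its $u$-weight. So $\Hm^g(A)>0$ implies $\varphi_u(A)>0$. By $\IR$, there is a compact $K\subseteq A$ with $\varphi_v(K)>0$.

If $j\ge1$ and $r_{j+1}<\diam S\le r_j$, then $S$ lies in a member of $\mathcal U_j$, whose $v$-weight is $4h(r_{j+1})\le4h(\diam S)$. Single points lie in sets of arbitrarily small $v$-weight. Therefore $\varphi_v(K)\le4\Hm^h(K)$, and $\Hm^h(K)>0$.
\end{proof}

For packing dimension, we work in the product of the given space with a space of potential covers.

\begin{proposition}[$\ZF+\DC$]\label{prop:pack}
Assume $\IR$. If $A$ is a subset of a compact metric space $X$ and $0<t<\dim_PA$, then $A$ has a compact subset $K$ with $\dim_PK\ge t$.
\end{proposition}

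\begin{proof}
Fix $s$ with $t<s<\dim_PA$. For each $n$, choose a finite set $X_n\subseteq X$ such that every point of $X$ is within $2^{-n}$ of $X_n$. For $S\subseteq X$, let $N_n(S)$ be the least size of a set $Y\subseteq X_n$ such that every point of $S$ is within $2^{1-n}$ of $Y$. This lies between the numbers of closed balls of radii $2^{1-n}$ and $2^{-n}$ needed to cover $S$. So the upper box dimension of $S$ is $\limsup_n\frac1n\log_2N_n(S)$.

Let $I=\{(n,p):p\in X_n\}$. For $z\subseteq I$, write $z_n=\{p:(n,p)\in z\}$. Say that $x\in X$ \emph{escapes} $z$ if, for infinitely many $n$, no point of $z_n$ is within $2^{1-n}$ of $x$. On the compact space $X\times2^I$, consider the set
\[
A^*=\{(x,z):x\in A\text{ and }x\text{ escapes }z\}
\]
and the cover system, indexed by $I$, given by
\[
U_{n,p}=\{(x,z):(n,p)\notin z\},\qquad u_{n,p}=2^{-sn},\qquad v_{n,p}=2^{-tn}.
\]
Note that $(x,z)\in U(Z)$ if and only if $Z\not\subseteq z$.

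Suppose $u(Z)\le1$. Then $|Z_n|\le2^{sn}$ for all $n$, so the points that do not escape $Z$ form a countable union of sets of upper box dimension at most $s$. Hence some $x\in A$ escapes $Z$, and $(x,Z)\in A^*\setminus U(Z)$. This shows that $\varphi_u(A^*)\ge1$. By $\IR$, there is a compact $K^*\subseteq A^*$ with $\varphi_v(K^*)>0$. Let $K\subseteq A$ be its projection to $X$.

Suppose $\dim_PK<t$, and write $K=\bigcup_kS_k$, where each $S_k$ has upper box dimension less than $t$. Given $\epsilon>0$, choose $n_k$ such that
\[
\sum_{n\ge n_k}N_n(S_k)2^{-tn}<\epsilon2^{-k-1}.
\]
Let $Z_n$ be the union, over all $k$ with $n_k\le n$, of a subset of $X_n$ realizing $N_n(S_k)$. The resulting $Z\subseteq I$ has $v(Z)<\epsilon$, and no point of $K$ escapes $Z$. If $(x,z)\in K^*$, then $x$ escapes $z$, so $Z\not\subseteq z$. Thus $K^*\subseteq U(Z)$. Since $\epsilon$ was arbitrary, this contradicts $\varphi_v(K^*)>0$.
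\end{proof}

\subsection{Besicovitch's Theorem}
We can now prove the positive results stated in the introduction. We use Howroyd's theorem~\cite{How} in the following form: if $s>0$ and $K$ is a compact metric space, then $\Hm^s(K)$ is the supremum of $\Hm^s(C)$ over the compact sets $C\subseteq K$ with $\Hm^s(C)<\infty$.

\begin{theorem}\label{thm:main}
In $L(\R)$ of the extension by $\bS$, the following hold for every subset $A$ of a compact metric space or of a Euclidean space.
\begin{enumerate}[(i)]
\item If $g\prec h$ and $\Hm^g(A)>0$, then $\Hm^h(K)=\infty$ for some compact $K\subseteq A$.
\item $\dim_HA=\sup_K\dim_HK$ and $\dim_PA=\sup_K\dim_PK$, where $K$ ranges over the compact subsets of $A$.
\item Let $s>0$, and suppose that $\Hm^g(A)>0$ for some gauge $g\prec r^s$, as is the case when $s<\dim_HA$. Then for every $c>0$ there is a compact $K\subseteq A$ with $\Hm^s(K)=c$.
\end{enumerate}
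Consequently, if $\ZF$ is consistent, then so is $\ZF+\DC+\text{\rm(i)--(iii)}+\omega_1=\omega_1^L$.
\end{theorem}

\begin{proof}
A Euclidean space is a countable union of compact sets, so by countable subadditivity of measure and countable stability of dimension we may assume that the space is compact. Then (i) and (ii) follow from Theorem~\ref{thm:IR} and Propositions~\ref{prop:haus} and~\ref{prop:pack}.

For (iii), take a compact $K_0\subseteq A$ with $\Hm^s(K_0)=\infty$. The space $K_0$ is coded by a real. The full extension satisfies $\ZFC$ and has the same reals as its $L(\R)$, so we may apply Howroyd's theorem there. We obtain a compact $C_0\subseteq K_0$ with $c\le\Hm^s(C_0)<\infty$.

The restriction of $\Hm^s$ to $C_0$ is a finite measure without atoms. Given a compact $C_n\subseteq C_0$ of measure at least $c$, write it as a finite union of compact sets of measure less than $2^{-n}$. The union $C_{n+1}$ of a suitable subfamily has measure in $[c,c+2^{-n})$. Then $K=\bigcap_nC_n$ has measure $c$.

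For the last assertion, force with $\bS$ over $L$.
\end{proof}

We turn to the converse. We use Shelah's theorem~\cite{She} (see also~\cite{Rai}) that, under $\ZF+\DC$, if all sets of reals are Lebesgue measurable then $\omega_1$ is inaccessible in $L$.

\begin{theorem}[$\ZF+\DC$]\label{thm:rev}
Each of the following statements implies that all sets of reals are Lebesgue measurable, and hence that $\omega_1$ is inaccessible in $L$.
\begin{enumerate}[(i)]
\item $\BES(g,h)$ holds for some gauges with $g\not\prec h$.
\item For some $0<s<1$, every $A\subseteq2^\omega$ with $\Hm^s(A)=\infty$ in the standard metric has a compact subset of positive $\Hm^s$-measure.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\lambda$ denote Lebesgue outer measure on $2^\omega$. It suffices to show that every non-null set has a non-null compact subset. For then, if $A\subseteq2^\omega$ and $S\subseteq A$ is an $F_\sigma$ set of maximal measure, the difference $A\setminus S$ must be null.

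(i) There are $\epsilon>0$ and $r_0>r_1>\cdots$ tending to $0$ with $g(r_n)\ge\epsilon h(r_n)$. After passing to a subsequence, we find integers $0=k_0<k_1<\cdots$ such that
\[
2^{-k_n}\le g(r_n)<2^{1-k_n}\qquad(n\ge1).
\]
For distinct $x,y\in2^\omega$, let $d(x,y)=r_n$, where $n$ is largest with $x\uh k_n=y\uh k_n$. This is an ultrametric inducing the usual topology.

A set of diameter $r_n$ lies in a cylinder of length $k_n$, so $\lambda\le\Hm^g$. A cylinder of length $k_n$ has diameter $r_n$, and $h(r_n)\le(2/\epsilon)2^{-k_n}$ for $n\ge1$, so $\Hm^h\le(2/\epsilon)\lambda$. Applying $\BES(g,h)$ in this space gives the desired compact subsets.

(ii) Let $J=\{n:\lfloor s(n+1)\rfloor=\lfloor sn\rfloor\}$, which is infinite and co-infinite, and let $C$ be the set of sequences that vanish on $J$. We identify $C$ with $2^\omega$ through its free coordinates. Since $C$ meets exactly $2^{\lfloor sn\rfloor}$ cylinders of length $n$, the restriction of $\Hm^s$ to $C$ is within constant factors of $\lambda$.

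Let $A\subseteq C$ be non-null. For $j\in J$, flipping the $j$-th digit is an isometry $\tau_j$, and the compact sets $\tau_j(C)$ are pairwise disjoint. So $\bigcup_{j\in J}\tau_j(A)$ has infinite $\Hm^s$-measure, and therefore has a compact subset $K$ of positive measure. For some $j$, the set $\tau_j(K)\cap C$ is a non-null compact subset of $A$.
\end{proof}

Together, Theorems~\ref{thm:main} and~\ref{thm:rev} show that $\BES(g,h)$ can hold without an inaccessible in $L$ exactly when $g\prec h$. Our construction depends on having only finitely many covering sets at each scale, which is what yields $u_i/v_i\to0$. We do not know whether inner regularity of Hausdorff dimension for all subsets of a space that is not $\sigma$-compact, such as Baire space, can also be obtained without an inaccessible cardinal.

\end{document}
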